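\documentclass[a4paper,11pt]{article}
\title{Substitution, Maximal Cliques and $\chi$-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A function $f$ is a {\em $\chi$-bounding function} for a class of graphs if $\chi(H) \leq f(\omega(H))$ whenever $H$ is an induced subgraph of a member of the class. Chudnovsky, Penev, Scott and Trotignon proved that substitution preserves the existence of a polynomial $\chi$-bounding function. We give a short proof of their theorem, in which the only numerical estimate is $\sum_{k \geq 2} k^{-2} < 1$. Starting from the function $x^A$, it yields $x^{A+3}$ for the closure under substitution, where the earlier proofs yield $x^{3A+11}$ and $x^{2A+3}$. The same argument covers exponential and arbitrary $\chi$-bounding functions.
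\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. We write $\chi(G)$ for the chromatic number of a graph $G$, and $\omega(G)$ for the size of its largest clique. A class $\G$ of graphs is {\em $\chi$-bounded by} $f:\mathbb{N} \rightarrow \mathbb{R}$ if every induced subgraph $H$ of a member of $\G$ satisfies $\chi(H) \leq f(\omega(H))$. We then call $f$ a {\em $\chi$-bounding function} for $\G$. The notion was introduced by Gy\'arf\'as~\cite{Gy} as a relaxation of perfection, which is the case $f(x) = x$.

Lov\'asz~\cite{Lo} showed that substitution preserves perfection. Chudnovsky, Penev, Scott and Trotignon~\cite{CPST} showed that it preserves $\chi$-boundedness, and also $\chi$-boundedness by a polynomial or by an exponential function. The polynomial case \cite[Theorem~2.3]{CPST} is the hard one, and it is our subject. It has since been used to obtain polynomial bounds for graphs of bounded clique-width~\cite{BP} and of bounded twin-width~\cite{BT}.

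The difficulty comes from large blocks. Suppose that $G$ arises by replacing each vertex of a graph $F$ with a graph, called a block. A block may have clique number as large as $\omega(G)-1$, and induction then spends almost all of the available colors on it. The proof in~\cite{CPST} sorts the blocks along a geometric scale and reuses colors of small blocks on large ones. Several pages of estimates then turn the function $x^A$ into $x^{3A+11}$. Bourneuf and Thomass\'e \cite[Section~6]{BT} simplified this argument and obtained $x^{2A+3}$. Their proof uses decomposition trees, induction on a depth parameter, and a separate coloring theorem for a restricted kind of tree.

Our proof does not color the large blocks together with the others. We look only for a set of small chromatic number that meets every maximal clique, since $G$ can be exhausted by removing at most $\omega(G)$ such sets. If $F$ is connected and has at least two vertices, then every maximal clique of $G$ meets two blocks, and one of the two has clique number at most $\omega(G)/2$. So the set we want can be taken to {\em avoid the large blocks altogether}, and the small blocks can be handled without any reuse of colors between different sizes.

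Two ingredients are borrowed. Pham and Trotignon \cite[Section~3]{PT} studied substitution by repeatedly removing a set that meets all maximal cliques, a method which they compare to the replication lemma of~\cite{Lo}. They deduced that the closure of the $k$-colorable graphs under substitution is $\chi$-bounded by a polynomial of degree $k-1$. Grouping blocks by clique number, with a product coloring for each group, comes from~\cite{CPST}, as do the threshold $\omega(G)/2$ and the use of supermultiplicative functions. What is new, to our knowledge, is the omission of the large blocks, together with a grouping that makes the loss in the exponent a constant.

Section~\ref{sec:subst} contains the proof, which relies on no outside result. The main step is Lemma~\ref{key}. From it we derive the polynomial case (see Theorem~\ref{poly}), and then the exponential and general cases (see Theorems~\ref{exp} and~\ref{general}). The remaining two sections are supplements. Section~\ref{sec:glue} extends these bounds to the setting where gluing along a clique is also allowed, and section~\ref{sec:open} discusses the best exponent. The results of~\cite{CPST} on gluing along a bounded number of vertices do not involve substitution, and we do not treat them.

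\subsection{Definitions and Notation}

We write $V_G$ for the vertex set of $G$, and $G[X]$ for the subgraph induced by $X \subseteq V_G$. A clique is {\em maximal} if no other clique contains it. A function $f:\mathbb{N} \rightarrow \mathbb{R}$ is {\em supermultiplicative} if $f(m)f(n) \leq f(mn)$ for all integers $m,n \geq 1$. The example to keep in mind is $f(x) = x^A$.

Let $F$ be a non-empty graph, and let $B_v$ ($v \in V_F$) be non-empty, pairwise disjoint graphs. Form their union, and for each edge $uv$ of $F$, add all edges between $B_u$ and $B_v$. The resulting graph is denoted by $F\langle B_v\rangle$, and the graphs $B_v$ are its {\em blocks}. {\em Substituting $H$ for a vertex $u$ of $F$} is the case where $B_u = H$ and every other block is a single vertex; the general case is a sequence of such substitutions. If $G = F\langle B_v\rangle$, then
\begin{align}
\chi(G) &\leq \chi(F) \cdot \max_{v \in V_F} \chi(B_v), \label{product}\\
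\omega(G) &\geq \sum_{v \in C} \omega(B_v) \quad \text{for every clique $C$ of $F$.} \label{sum}
\end{align}
For (\ref{product}), give each vertex of $B_v$ the pair formed by the color of $v$ in $F$ and its own color in $B_v$. For (\ref{sum}), take a largest clique from each $B_v$ with $v \in C$.

As in~\cite{CPST}, $\G^*$ is the closure of $\G$ under substitution and disjoint union. We always assume that $\G$ has a non-empty member and is {\em hereditary}, that is, closed under isomorphism and induced subgraphs. This costs nothing, since passing to the hereditary closure keeps every $\chi$-bounding function and can only enlarge $\G^*$. Every $\chi$-bounding function $f$ for $\G$ then has $f(0) \geq 0$ and $f(1) \geq 1$. The class $\G^*$ is hereditary too, because an induced subgraph of a substitution or of a disjoint union is built in the same way from induced subgraphs of the constituents.

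\section{Substitution} \label{sec:subst}

We first prove a bound for supermultiplicative $\chi$-bounding functions (see Theorem~\ref{main}). The other theorems of this section follow from it by choosing the function.

\subsection{Maximal cliques and $\chi$-boundedness}

We begin with a standard observation.

\begin{lemma} \label{blocks}
Let $G \in \G^*$ be connected, with at least two vertices. Then $G = F\langle B_v\rangle$, where $F \in \G$ is connected, $|V_F| \geq 2$, and all blocks belong to $\G^*$.
\end{lemma}
\begin{proof}
If $G \in \G$, take $F = G$. Otherwise, being connected, $G$ arises by substituting $H$ for a vertex $u$ of $G'$, where $H,G' \in \G^*$ are both smaller than $G$. Then $G'$ is connected and has at least two vertices, so by induction it has the stated form. Now substitute $H$ for $u$ in the block that contains $u$.
\end{proof}

\noindent
The next lemma is the heart of the proof.

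\begin{lemma} \label{key}
Suppose that $\G$ has a non-decreasing supermultiplicative $\chi$-bounding function $f$. Let $G \in \G^*$ be non-empty, and set $\omega = \omega(G)$. Then some set $X \subseteq V_G$ meets every maximal clique of $G$ and satisfies $\chi(G[X]) \leq \omega^2 f(\omega)$.
\end{lemma}
\begin{proof}
We use induction on $|V_G|$. If $|V_G| = 1$, take $X = V_G$. If $G$ is disconnected, take the union of the sets obtained for its components. Otherwise, write $G = F\langle B_v\rangle$ as in Lemma~\ref{blocks}. Set $\omega_v = \omega(B_v)$, and let $X_v$ be the set that the induction hypothesis gives for $B_v$. Partition $V_F$ into the sets
\[
V_k = \Big\{v \in V_F \;\Big|\; \frac{\omega}{k+1} < \omega_v \leq \frac{\omega}{k}\Big\} \qquad (1 \leq k \leq \omega),
\]
and put $Y_k = \bigcup_{v \in V_k} X_v$. We leave out $Y_1$, and take $X = Y_2 \cup \dots \cup Y_\omega$.

Let $K$ be a maximal clique of $G$. Since $F$ has no isolated vertex, a clique inside one block can be extended by a vertex of a neighboring block. Thus $K$ meets two blocks, and by (\ref{sum}), one of them, say $B_v$, has $\omega_v \leq \omega/2$. So $X_v \subseteq X$. All vertices of $B_v$ have the same neighbors outside $B_v$, and therefore $K \cap V_{B_v}$ is a maximal clique of $B_v$. It follows that $K$ meets $X_v$, and hence $X$.

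Now consider a non-empty set $V_k$. By (\ref{sum}), it contains no clique of $F$ of size $k+1$, and so $\chi(F[V_k]) \leq f(k)$. The graph $G[Y_k]$ is obtained from $F[V_k]$ with the blocks $G[X_v]$, and $k\omega_v \leq \omega$ for all $v \in V_k$. Hence (\ref{product}) gives
\[
\chi(G[Y_k]) \;\leq\; \max_{v \in V_k}\, \omega_v^2 f(\omega_v) f(k) \;\leq\; \max_{v \in V_k}\, \omega_v^2 f(k\omega_v) \;\leq\; \frac{\omega^2 f(\omega)}{k^2}.
\]
Since $\sum_{k \geq 2} k^{-2} < 1$, adding these bounds yields $\chi(G[X]) \leq \omega^2 f(\omega)$.
\end{proof}

\begin{theorem} \label{main}
If $\G$ has a non-decreasing supermultiplicative $\chi$-bounding function $f$, then $\G^*$ is $\chi$-bounded by $x^3 f(x)$.
\end{theorem}
\begin{proof}
Let $G \in \G^*$ have clique number $\omega \geq 1$. Deleting the set given by Lemma~\ref{key} lowers the clique number and leaves a graph in $\G^*$. By repeating this, we partition $V_G$ into at most $\omega$ sets, each inducing a graph of chromatic number at most $\omega^2 f(\omega)$.
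\end{proof}

\noindent
For comparison, \cite[Proposition~2.5]{CPST} gives $x^{\log_2 x} f(x)$ under the same hypothesis.

\subsection{Polynomial $\chi$-bounding functions}

We can now deduce the theorem of Chudnovsky, Penev, Scott and Trotignon, with a smaller exponent.

\begin{theorem} \label{poly}
If $\G$ is $\chi$-bounded by $x^A$, where $A \geq 1$, then $\G^*$ is $\chi$-bounded by $x^{A+3}$. Consequently, $\G^*$ is $\chi$-bounded by a polynomial whenever $\G$ is.
\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{main} with $f(x) = x^A$. If $\G$ is $\chi$-bounded by a polynomial $p$, choose an integer $A \geq 1$ such that $p(x) \leq x^A$ for all $x \geq 2$. Graphs with $\omega \leq 1$ have $\chi = \omega$, so $\G$ is $\chi$-bounded by $x^A$, and the first claim applies.
\end{proof}

\noindent
Here $A$ depends on the coefficients of $p$ as well as on its degree. By \cite[Proposition~2.4]{CPST}, such a dependence is unavoidable.

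\subsection{Exponential and arbitrary $\chi$-bounding functions}

As in the last proof, in both cases it is enough to find a non-decreasing supermultiplicative function $h$, with $h(0) \geq 0$ and $h(1) = 1$, that dominates the given function for $x \geq 2$.

\begin{theorem} \label{exp}
The class $\G^*$ is $\chi$-bounded by an exponential function whenever $\G$ is.
\end{theorem}
\begin{proof}
For large enough $c > 0$, the class $\G$ is $\chi$-bounded by $h(x) = 2^{c(x-1)}$. This function is supermultiplicative, as $(m-1)+(n-1) \leq mn-1$ for $m,n \geq 1$. Theorem~\ref{main} gives the bound $x^3 h(x) \leq 2^{(c+3)x}$.
\end{proof}

\begin{theorem} \label{general}
If $f$ is any non-decreasing $\chi$-bounding function for $\G$, then every $G \in \G^*$ with clique number $\omega \geq 1$ satisfies
\[
\chi(G) \leq \min\big\{\omega^3 f(\omega)^{\log_2 \omega},\; f(\omega)^\omega\big\}.
\]
\end{theorem}
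\begin{proof}
For the first bound, apply Theorem~\ref{main} with $h(0) = 0$ and $h(x) = f(x)^{\log_2 x}$ for $x \geq 1$, noting that $h(m)h(n) \leq f(mn)^{\log_2 m+\log_2 n} = h(mn)$.

The second bound is that of \cite[Theorem~2.2]{CPST}, and it follows by induction on $|V_G|$. We may assume that $G$ is as in Lemma~\ref{blocks}. By (\ref{sum}), every block has clique number less than $\omega$, so (\ref{product}) gives $\chi(G) \leq f(\omega) \cdot f(\omega)^{\omega-1}$.
\end{proof}

\section{Substitution and Gluing along a Clique} \label{sec:glue}

If the common vertices of two graphs $F_1$ and $F_2$ form a (possibly empty) clique in both, then $F_1 \cup F_2$ is said to arise by {\em gluing along a clique}. Permuting colors shows that $\chi(F_1 \cup F_2) = \max\{\chi(F_1),\chi(F_2)\}$. Let $\G^\#$ be the closure of $\G$ under this operation and substitution; like $\G^*$, it is hereditary. The following reduction is due to~\cite[Section~3.2]{CPST}. We include a direct proof, so that all of our bounds carry over to $\G^\#$.

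\begin{prop} \label{glue}
Every non-decreasing $\chi$-bounding function for $\G^*$ is also one for $\G^\#$.
\end{prop}
\begin{proof}
Call a graph {\em tame} if it has an induced subgraph in $\G^*$ with the same chromatic number. We show that $F\langle B_v\rangle$ is tame whenever $F \in \G^\#$ and all blocks are tame. The case of one-vertex blocks then proves the proposition.

Note that $F\langle B_v\rangle$ is $n$-colorable exactly when there are sets $S_v \subseteq \{1,\dots,n\}$ of size $\chi(B_v)$ such that $S_u \cap S_v = \emptyset$ for all edges $uv$ of $F$. So its chromatic number depends only on $F$ and the numbers $\chi(B_v)$.

We use induction on the construction of $F$. If $F \in \G$, shrink each block to an induced subgraph in $\G^*$ with the same chromatic number; the resulting graph lies in $\G^*$, as required. If $F$ arises by substituting $F_2$ for a vertex $u$ of $F_1$, then $F_2\langle B_v\rangle$ is tame, and we apply the induction hypothesis to $F_1$ with this graph as the block of $u$. Finally, let $F$ arise by gluing $F_1$ and $F_2$ along a clique. Then
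\[
\chi(F\langle B_v\rangle) = \max\{\chi(F_1\langle B_v\rangle),\chi(F_2\langle B_v\rangle)\}.
\]
Indeed, by the preceding paragraph it suffices to check this when all blocks are complete graphs, and in that case $F\langle B_v\rangle$ arises by gluing $F_1\langle B_v\rangle$ and $F_2\langle B_v\rangle$ along a clique. Both graphs on the right are tame induced subgraphs of $F\langle B_v\rangle$, which is therefore tame.
\end{proof}

\section{Open Questions} \label{sec:open}

Bourneuf and Thomass\'e~\cite{BT} asked for the best bound in the polynomial case. Theorem~\ref{poly} shows that the exponent grows by at most an additive constant. The constant $3$ is not optimal: at the price of a calculation, it can be lowered by combining our sets $V_k$ with the reuse of colors from~\cite{CPST}.

\begin{prop} \label{two}
If $\G$ is $\chi$-bounded by $x^A$, where $A \geq 1$, then $\G^*$ is $\chi$-bounded by $x^{A+2}$.
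\end{prop}
\begin{proof}
We use induction on $|V_G|$, and may assume that $G = F\langle B_v\rangle$ is as in Lemma~\ref{blocks}. Define $\omega$, $\omega_v$ and $V_k$ as in Lemma~\ref{key}, and set $N = \omega^{A+2}$. By (\ref{product}) and (\ref{sum}), the blocks indexed by $V_j$ together need at most $j^A(\omega/j)^{A+2} = N/j^2$ colors. Also
\[
\sum_{j \geq k} \frac{1}{j^2} \leq \sum_{j \geq k} \Big(\frac{2}{2j-1}-\frac{2}{2j+1}\Big) = \frac{2}{2k-1}.
\]
So we can color the groups with $j \geq 2$ using disjoint subsets of $\{1,\dots,\lfloor N \rfloor\}$, the $j$th of size at most $N/j^2$.

No two vertices of $V_1$ are adjacent, so their blocks can be colored independently. Let $v \in V_1$, and let $k \geq 2$ be least such that $v$ has a neighbor in $V_k$. At most $\frac{2}{2k-1}N$ colors appear on neighbors of $B_v$. By (\ref{sum}), we have $\omega_v < \frac{k}{k+1}\omega$, and so $\chi(B_v) \leq (\frac{k}{k+1})^3 N$. Enough colors remain for $B_v$ provided that $(\frac{k}{k+1})^3+\frac{2}{2k-1} \leq 1$. This rearranges to $\frac{3}{k}+\frac{7}{k^2}+\frac{3}{k^3} \leq 4$, which holds for $k = 2$ and hence for all $k \geq 2$.
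\end{proof}

\begin{question}
What is the least real number $c$ such that, for all $A \geq 1$, the class $\G^*$ is $\chi$-bounded by $x^{A+c}$ whenever $\G$ is $\chi$-bounded by $x^A$?
\end{question}

\end{document}
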